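\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Vo}{V^{\circ}}
\newcommand{\tr}{\operatorname{tr}}

\title{Editing to Circular-arc Graphs Is Fixed-parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parameterized algorithms that modify a graph into an interval graph or a proper circular-arc graph are built on lists of forbidden induced subgraphs. For circular-arc graphs, the published lists cover only special cases, such as split graphs and chordal graphs. We show that the modification problems can be solved without a list. For a computable function~$f$, one can decide in time $f(k_1+k_2+k_3)\cdot n^{O(1)}$ whether a graph can be made a circular-arc graph by at most $k_1$ vertex deletions, $k_2$ edge deletions, and $k_3$ edge additions. The structural reason is that a graph has only a bounded number of small minimal solutions, unless it has a cut of small rank with two large sides. We handle such cuts by a version of recursive understanding for dense graphs.
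\end{abstract}

\section{Introduction}

A \emph{circular-arc model} of a graph represents every vertex by an arc of a circle, in such a way that the edges are exactly the pairs of intersecting arcs. A graph with such a model is a \emph{circular-arc graph}. It is an \emph{interval graph} if the model can be chosen to leave a point of the circle uncovered. Deleting vertices preserves both properties, so each class is determined by its minimal forbidden induced subgraphs.

Lekkerkerker and Boland~\cite{lb} listed these subgraphs for interval graphs in 1962. The question for circular-arc graphs is almost as old~\cite{hdk,klee} and has proved much harder. Cao, Derbisz, and Krawczyk~\cite{cdk} found the forbidden graphs that are split graphs, and Cao and Krawczyk~\cite{ck2,ck3} found the chordal ones. Francis, Hell, and Stacho~\cite{fhs} characterized the whole class by a forbidden structure in an auxiliary graph.

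A principal algorithmic use of such a list is to repair a graph that almost belongs to the class. An \emph{operation} deletes a vertex, deletes an edge, or adds an edge, and we ask whether $k$ operations suffice to reach the class. For both of our classes this is NP-hard~\cite{ly,bbd}. The problem is \emph{fixed-parameter tractable} if it can be solved in time $f(k)\cdot n^{O(1)}$, where $f$ is computable and $n$ is the number of vertices. This is always so when the list is finite~\cite{cai}. With an infinite list the problem may be W[2]-hard, even if the class is easy to recognize~\cite{wheel}. Interval graphs were settled one operation at a time, by close study of the graphs of Lekkerkerker and Boland.

\begin{theorem}[\cite{vhpt,cm,cao}]\label{thm:interval}
Each of edge addition, vertex deletion, and edge deletion to interval graphs is fixed-parameter tractable.
\end{theorem}

On the circle, such results are known for subclasses whose lists are available. Cao, Wang, and Yuan~\cite{cwy} solved vertex deletion to proper circular-arc graphs, as well as modification problems toward proper Helly circular-arc graphs; see also~\cite{ajs}. As far as we know, none of the three problems was known to be fixed-parameter tractable for the full class of circular-arc graphs. We prove that all of them are, also in combination.

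Our proof compares models and never inspects a forbidden subgraph. A \emph{solution} of a graph~$G$ is a set of operations that turns $G$ into a circular-arc graph, and it is \emph{minimal} if no proper subset is a solution. A \emph{deletion set} is a vertex set~$S$ such that $G-S$ is a circular-arc graph. There can be many small minimal solutions. For example, every single vertex of a graph listed in~\cite{cdk} is a deletion set, and these graphs are arbitrarily large. We show that this happens only if the graph can be cut into two large parts that interact in a simple way.

A \emph{cut} is a partition $(A,B)$ of the vertex set. Its \emph{rank} is the rank over~$\mathrm{GF}(2)$ of the $A\times B$ submatrix of the adjacency matrix~\cite{os}. We call a graph \emph{$q$-unbreakable} if every cut of rank at most six has a side with fewer than $q$ vertices. Our first theorem says that under this condition, sufficiently many partial models can be glued into one.

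\begin{theorem}\label{thm:glue}
There is a computable function~$m$ with the following property. Let $S_1,\dots,S_{m(q)}$ be pairwise disjoint deletion sets of a graph~$H$. If $H-(S_i\cup S_j)$ is $q$-unbreakable for all $i\le j$, then $H$ is a circular-arc graph.
\end{theorem}

Together with a procedure that inserts one arc into a model, it gives the following dichotomy.

\begin{theorem}\label{thm:dichotomy}
There is a computable function~$f$ with the following property. Given positive integers $h$ and~$q$, a graph~$G$, and a deletion set of size at most $h+1$, one can in time $f(q,h)\cdot n^{O(1)}$ either
\begin{enumerate}[i)]
\item find a cut of rank at most $18h+6$ with at least $q$ vertices on each side; or
\item list all minimal solutions with at most $h$ operations, in which case there are at most $f(q,h)$ of them.
\end{enumerate}
\end{theorem}

In the first case we shrink one side of a cut and repeat. This leads to our main result.

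\begin{theorem}\label{thm:main}
There is a computable function~$f$ with the following property. Given a graph~$G$ and nonnegative integers $k_1,k_2,k_3$, one can in time $f(k_1+k_2+k_3)\cdot n^{O(1)}$ either turn $G$ into a circular-arc graph by at most $k_1$ vertex deletions, $k_2$ edge deletions, and $k_3$ edge additions, or determine that this is impossible.
\end{theorem}

\begin{corollary}
Vertex deletion, edge deletion, completion, and edge editing to circular-arc graphs are all fixed-parameter tractable.
\end{corollary}

Several of our tools are borrowed. Reading normalized models as chord diagrams is due to Hsu~\cite{hsu}, and Krawczyk~\cite{kraw} described all normalized models of a graph in this way. We need only a coarse description, which we derive from the split decomposition. The algorithm uses iterative compression~\cite{rsv} and follows the scheme of \emph{recursive understanding}~\cite{kt,cchpp,lrsz}. That scheme was designed for separations with few vertices or edges. To run it on cuts of small rank, we keep one vertex for each neighborhood that occurs across the cut. Such cuts also replace small separators in~\cite{lowrank}.

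The function~$f$ that we obtain is enormous. Our method does not produce the forbidden induced subgraphs, and it does not cover Helly circular-arc graphs.

\section{Preliminaries}

Graphs are finite and have no loops or parallel edges. We write $N[v]$ for the closed neighborhood of~$v$, and $\overline N(v)=V(G)\setminus N[v]$. A vertex~$v$ is \emph{universal} if $\overline N(v)=\emptyset$, and $\Vo(G)$ is the set of vertices that are not universal. An operation \emph{touches} the one or two vertices involved in it. In a set of operations, vertex deletions are carried out last. Picking one touched vertex from each operation of a solution gives a deletion set.

A quantity is \emph{bounded} if it is at most a computable function of the numerical parameters under discussion, which never include~$n$. An algorithm is \emph{efficient} if its running time is a bounded number times a fixed polynomial in~$n$. We always assume $q\ge2$. Circular-arc graphs can be recognized, and models found, in polynomial time~\cite{mcc}.

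An arc runs clockwise from its \emph{left} endpoint to its \emph{right} endpoint, and its \emph{chord} joins the two. Two arcs with four distinct endpoints are in one of the positions of Figure~\ref{fig:types}. They cross precisely when their chords cross. Otherwise, the position tells us on which side of each chord the other chord lies.

\begin{figure}[ht]
\centering\small
\begin{tikzpicture}
\foreach \xs/\pa/\pb/\pc/\pd/\nm in {0/150/30/-30/-150/disjoint, 3/120/60/170/10/nested, 6/200/-20/20/-200/cover, 9/170/70/110/10/cross} {
\begin{scope}[xshift=\xs cm]
\draw[dashed,thin] (0,0) circle (.6);
\draw[thick] (\pa:.72) arc (\pa:\pb:.72);
\draw[thick] (\pc:.84) arc (\pc:\pd:.84);
\node at (0,-1.2) {\nm};
\end{scope}}
\end{tikzpicture}
\caption{The positions of two arcs.}
\label{fig:types}
\end{figure}

Fix a linear order on the vertices of a graph~$G$; induced subgraphs inherit it. Whether or not $G$ has a model, two distinct vertices $u,v\in\Vo(G)$ have exactly one of the following \emph{types}.
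\begin{itemize}
\item They are \emph{disjoint} if they are not adjacent.
\item The vertex $u$ is \emph{nested in}~$v$ if $N[u]\subsetneq N[v]$, or if $N[u]=N[v]$ and $u<v$. Symmetrically, $v$ may be nested in~$u$.
\item They \emph{cover} if they are adjacent and no vertex of~$\overline N(u)$ is equal or adjacent to a vertex of~$\overline N(v)$.
\item They \emph{cross} in the remaining case.
\end{itemize}
The crossing pairs are the edges of the \emph{crossing graph} on~$\Vo(G)$. A model is \emph{normalized} if the universal vertices receive the whole circle, the other arcs have distinct endpoints, and every two of them are in the position named by their type.

\begin{proposition}[\cite{spinrad,hsu}; see also \cite{ck2}]\label{prop:normalize}
Every circular-arc model can be turned into a normalized model, in polynomial time, by extending arcs.
\end{proposition}

This is usually stated for graphs without universal vertices or twins (vertices with equal closed neighborhoods). In general, set the universal vertices aside, represent each class of twins by the union of its arcs, normalize, and restore the twins as slightly larger nested copies.

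We identify a normalized model with the cyclic order of its endpoints. Conversely, every cyclic order of the endpoints of~$\Vo(G)$ that realizes all types is a normalized model of~$G$. The \emph{mirror image} of a model reverses the order and exchanges the names left and right. For $W\subseteq\Vo(G)$, the \emph{trace}~$\cA|W$ is the restriction of~$\cA$ to the endpoints of~$W$. We write $\tr(G,W)$ for the set of traces on~$W$ of all normalized models of~$G$.

Deleting vertices may change types. We say that a set~$S$ \emph{spares}~$W$ if $W\subseteq\Vo(G-S)$ and all pairs in~$W$ have the same types in $G-S$ as in~$G$.

\begin{proposition}\label{prop:witness}
For every graph~$G$ and $W\subseteq\Vo(G)$, one can find in polynomial time a set~$W^+\supseteq W$ of at most $2|W|^2$ vertices such that every set disjoint from~$W^+$ spares~$W$.
\end{proposition}
\begin{proof}
Add to $W$ a non-neighbor of each of its vertices. For each ordered pair $u,v$ in~$W$, add a vertex of $N[u]\setminus N[v]$, if there is one. For each unordered pair, add a vertex of~$\overline N(u)$ and an equal or adjacent vertex of~$\overline N(v)$, if there are such vertices.
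\end{proof}

For the same reason, two vertices that cross in an induced subgraph of~$G$ cross in~$G$.

\begin{lemma}\label{lem:persist}
Let $\cA$ be a normalized model of~$G$, and $S\subseteq V(G)$. There is a normalized model~$\cA^S$ of $G-S$ such that $\cA^S|W=\cA|W$ for every set~$W$ spared by~$S$.
\end{lemma}
\begin{proof}
Remove the arcs of~$S$ and extend the others by Proposition~\ref{prop:normalize}. Unroll the circle to the real line, so that each arc has a periodic family of lifts, which grow with the arc. It suffices to show that any lifts $I$ and~$J$ of vertices $u,v\in W$ keep the order of their endpoints. This is clear when $u=v$.

Otherwise, the number of lifts of~$v$ that meet~$I$ is zero if $u$ and~$v$ are disjoint, two if they cover, and one in the other cases. Hence $I$ and~$J$ meet after the extension only if they met before. If they do not meet, their order is kept. Suppose they meet. If they are nested, the order is given by the type. If they cover, it depends only on whether $J$ is the first or the second lift that meets~$I$. If they cross, say $I$ sticks out of~$J$ on the left. Some neighbor of~$u$ in $G-S$ is not adjacent to~$v$. It has a lift that meets~$I$ and lies to the left of~$J$. This stays true after the extension, so $I$ still sticks out on the left.
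\end{proof}

A \emph{run} is a nonempty sequence of consecutive endpoints, and a \emph{band} of a normalized model is a vertex set whose endpoints form at most two runs. The neighbors of a vertex of a band outside the band depend only on the runs containing its left and right endpoints, and on their order if the run is the same. There are six possibilities, so a band defines a cut of rank at most six. Therefore, in a $q$-unbreakable graph,
\begin{equation}\label{eq:band}
\text{every band contains fewer than $q$ vertices or misses fewer than $q$ vertices.}
\end{equation}
Similarly, a $q$-unbreakable graph on at least $2q$ vertices has fewer than $q$ universal vertices.

We say that $G$ is \emph{$(q,\ell)$-unbreakable} if $G-S$ is $q$-unbreakable whenever $|S|\le\ell$. For disjoint vertex sets $A$ and~$B$, let $\rho(A,B)$ be the rank of the $A\times B$ submatrix. The digraph in the next proof extends a device of Cunningham~\cite{cun} for cuts of rank one; compare~\cite{lowrank}.

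\begin{lemma}\label{lem:findcut}
Let $Q=2^\ell q^2+\ell+12$. One can efficiently either find a cut of~$G$ of rank at most $\ell+6$ with at least $q$ vertices on each side, or conclude that $G$ is $(Q,\ell)$-unbreakable.
\end{lemma}
\begin{proof}
Suppose that $|S|\le\ell$ and that $G-S$ has a cut $(A,B)$ of rank $c\le6$ with $|A|,|B|\ge Q$. We give a search that succeeds in this case. Guess sets $A_0\subseteq A$ and $B_0\subseteq B$ of size~$c$ with $\rho(A_0,B_0)=c$. On the remaining vertices, draw an edge from $u$ to~$w$ if $\rho(A_0\cup\{u\},B_0\cup\{w\})>c$. By the Schur complement formula, $\rho(A_0\cup A',B_0\cup B')=c$ if and only if no edge leads from $A'$ to~$B'$. So it suffices to partition the digraph into sets $A',S',B'$ with no such edge, with $|S'|\le\ell$, and with $|A'|,|B'|\ge q$.

For each vertex~$a$, start with $C=\{a\}$ and $D=\emptyset$. While $|C|<q$ and $C$ has an out-neighbor outside $C\cup D$, pick one and branch on adding it to $C$ or to~$D$. Abandon a branch when $|D|>\ell$. There are at most $2^{q+\ell}$ outcomes. Call an outcome \emph{full} if $|C|=q$, and \emph{closed} otherwise.

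If $q$ different starting vertices have closed outcomes with the same set~$D$, take $S'=D$ and let $A'$ be the union of these $q$ sets~$C$. Since $q\le|A'|\le q^2$, we are done. Suppose this does not happen. Each of the at least $2^\ell q$ vertices of $A\setminus A_0$ has an outcome with $C\subseteq A$ and $D\subseteq S$, so one of these outcomes is full. In the reversed digraph, we are likewise done or obtain a full outcome inside~$B$. We try all pairs of disjoint full outcomes, and look by maximum flow for at most $\ell$ other vertices that separate the first from the second. For the right pair, $S$ is such a set.
\end{proof}

Finally, we recall the split decomposition. A \emph{circle graph} is the intersection graph of a diagram of chords. A graph is \emph{prime} if it has at least five vertices and no cut of rank at most one with two or more vertices on each side. A prime graph is $2$-connected and has at most one universal vertex. The \emph{branches} at an internal node of a tree are the sets of leaves in the components left by removing the node.

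\begin{theorem}\label{thm:split}
For a connected circle graph~$O$ on at least three vertices, one can compute in polynomial time a tree with leaf set~$V(O)$ such that the following hold at every internal node.
\begin{enumerate}[i)]
\item In every chord diagram of~$O$, the endpoints of each branch form exactly two runs~\cite{cou,gptc}. Contracting the runs gives a chord diagram of a graph on the branches, the \emph{quotient}, which does not depend on the diagram.
\item The quotient is a clique, a star, or prime~\cite{cun}.
\item If the quotient is prime, it has only one chord diagram up to reflection~\cite{bou,gsh}.
\end{enumerate}
\end{theorem}

\section{Graphs that are unbreakable}\label{sec:unbreakable}

Throughout this section, $p=3q^2$ and $n_0=12q^3$.

\subsection{Layouts}

We first show that the normalized models of an unbreakable graph differ only locally. A \emph{layout} of a normalized model~$\cA$ of~$G$ consists of a partition of~$\Vo(G)$ into \emph{pieces} and a partition of~$\cA$ into runs, called \emph{slots}, such that the endpoints of each piece fill one or two slots. One piece is \emph{special}, and the others are \emph{ordinary}. A vertex is \emph{long} if its endpoints lie in different slots, and \emph{short} otherwise.

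A \emph{state} of a piece is obtained by permuting the endpoints inside each of its slots, subject to the rule that the two endpoints of a short vertex keep their order. In the special piece we may also \emph{reverse} long vertices, that is, let their two endpoints trade places. A normalized model is \emph{positive} if it arises from~$\cA$ by putting every piece in some state.

\begin{lemma}\label{lem:layout}
Let $\cA$ be a normalized model of a $q$-unbreakable graph~$G$ with $|\Vo(G)|\ge n_0$. One can compute in polynomial time a layout of~$\cA$ such that
\begin{enumerate}[i)]
\item every piece has at most $p$ vertices;
\item every normalized model of~$G$ is positive or the mirror image of a positive model; and
\item some $p+1$ vertices from ordinary pieces are connected in the crossing graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O$ be the crossing graph. The endpoints of a vertex set~$C$ cut the circle into \emph{gaps}. If $O[C]$ is connected, then
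\begin{equation}\label{eq:gap}
\text{different gaps of~$C$ lie in different sets of arcs of~$C$.}
\end{equation}
Indeed, otherwise a segment joining the two gaps would cross no chord of~$C$ and would have chords of~$C$ on both sides. In particular, a chord outside~$C$ that crosses no chord of~$C$ has both endpoints in one gap, and its types determine which arcs of~$C$ contain this gap.

We claim that $O$ has a component~$C$ with fewer than $q$ chords in each gap. The chords in a gap of a component form a band. If the claim fails, then by~\eqref{eq:band} every component~$C$ has a gap whose complement~$I_C$ holds fewer than $q$ chords. Each component lies in a single gap of any other, so the arcs~$I_C$ are pairwise nested or disjoint. The maximal ones contain all endpoints, and some consecutive maximal ones together hold between $q$ and~$2q$ chords. This contradicts~\eqref{eq:band}. For the component~$C$ of the claim, $|C|\ge n_0/(2q)=6q^2$.

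Apply Theorem~\ref{thm:split} to~$O[C]$. A band of~$\cA|C$ extends to a band of~$\cA$ by adding the chords in the gaps inside its runs. It thus contains or misses fewer than $q$ vertices of~$C$. Directing each tree edge toward its larger side, we find an internal node all of whose branches have fewer than $q$ vertices. The chord diagram of a clique has the form $1\,2\cdots t\,1\,2\cdots t$, and that of a star has the form $0\,1\,2\cdots t\,0\,t\cdots2\,1$. In either case the branches $1,\dots,j$ form a band for every~$j$, and one of these bands has between $q$ and~$2q$ vertices. This is impossible, so the quotient is prime.

Call the universal vertex of the quotient the special branch; if there is none, choose any branch. Let $C'$ be the union of the other, ordinary, branches. In this paragraph and the next two, ``run'' means one of the two runs of a branch in the trace on~$C$, and a chord of a branch is long if it joins them. Only long chords cross chords of other branches, and the quotient is $2$-connected. Hence $O[C']$ is connected, and the two runs of every branch are separated by a long chord of some ordinary branch.

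Let $\cB$ be any normalized model. After taking its mirror image if necessary, its runs have the same cyclic order as those of~$\cA$. Let $u$ be a long chord of an ordinary branch. This branch is not universal in the quotient, so some other branch lies on one side of~$u$. The types tell us whether this side is the arc of~$u$. Hence the left endpoint of~$u$ is in the same run in both models. A short chord of any branch is also in the same run in both, because of its type with a long ordinary chord that separates the two runs.

Call a gap of~$C'$ \emph{inner} if it lies inside a run of an ordinary branch, and \emph{outer} otherwise. An outer gap lies in the same arcs of~$C'$ in both models. By~\eqref{eq:gap}, it contains the same chords from outside~$C$ in both. Now let a chord $y\notin C$ lie in an inner gap in~$\cA$, inside a run of a branch~$P$. By~\eqref{eq:gap}, the arcs of~$C'$ distinguish this gap from the two outer gaps that flank the run, and only arcs of~$P$ can do so. In either model, every point outside the runs of~$P$ lies in the same arcs of~$P$ as one of these two outer gaps. Thus $y$ lies inside a run of~$P$ in~$\cB$ too. A separating long chord again shows that it is the same run.

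We can now define the pieces. Each ordinary branch, with the chords in the inner gaps of its runs, is a piece with two slots. The contents of the two outer gaps containing the special branch form the special piece. The content of every other nonempty outer gap is a piece with one slot. The order of the endpoints of a short vertex in its slot is determined by its type with a vertex of another piece. Hence $\cB$ is positive, which proves~(ii). A piece consists of fewer than $q$ vertices of~$C$ and the contents of at most $2q$ gaps of~$C$, which gives~(i). For~(iii), take a connected subset of~$C'$.
\end{proof}

From now on, all layouts are those of Lemma~\ref{lem:layout}. A state is \emph{valid} if it occurs in a positive model.

\begin{proposition}\label{prop:states}
The following hold for a layout.
\begin{enumerate}[i)]
\item Every choice of valid states, one for each piece, gives a normalized model.
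\item Let $Y\subseteq\Vo(G)$ contain two crossing vertices from distinct ordinary pieces. Let $W$ consist of vertices from distinct ordinary pieces, none of which meets~$Y$. Then two normalized models with the same trace on~$Y$ have the same trace on $Y\cup W$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The position of two arcs from one piece depends only on the state of this piece. The position of two arcs from different pieces depends only on the state of the special piece.

(ii) All positive models have the same trace on the two crossing vertices, and their mirror images have a different one. So we may assume that both models are positive. Reversing a vertex of~$Y$ changes the trace on~$Y$. Hence each endpoint of $Y\cup W$ lies in the same slot in both models. The order of the endpoints of~$Y$ inside a slot can be read from the trace on~$Y$, because $Y$ has an endpoint in another slot. For the endpoints of~$W$ there is no choice.
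\end{proof}

By~(i), we can find the valid states of a piece by trying each state in~$\cA$. The next lemma says that a deletion far from~$W$ creates no new trace on~$W$.

\begin{lemma}\label{lem:stable}
Let $G$ be a circular-arc graph and $\emptyset\ne W\subseteq\Vo(G)$. One can efficiently compute a set $Z(G,W)\supseteq W$, of size bounded in terms of $q$ and~$|W|$, with the following property. If $S$ is disjoint from $Z(G,W)$ and $G-S$ is $q$-unbreakable, then $S$ spares~$W$ and $\tr(G-S,W)=\tr(G,W)$.
\end{lemma}
\begin{proof}
Fix a normalized model~$\cA$ of~$G$. Join two vertices if they have consecutive endpoints. This gives a connected graph on~$\Vo(G)$ of maximum degree at most four, in which we measure distances. Let $U$ be the set of vertices at distance at most~$n_0$ from~$W$. Obtain $U'$ from~$U$ by adding, for each $u\in U$, some $p$ other vertices of~$\Vo(G)$ that do not cross~$u$, or all of them if there are fewer. Put $Z(G,W)=(U')^+$.

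Let $S$ be as in the statement. It spares~$U'$, so Lemma~\ref{lem:persist} gives $\tr(G,W)\subseteq\tr(G-S,W)$. If $U=\Vo(G)$, then $S$ consists of universal vertices and we are done. Otherwise $|U|\ge n_0$, and we take a layout of~$\cA^S$. By mirror symmetry, it remains to show that $\cB|W\in\tr(G,W)$ for every positive model~$\cB$ of $G-S$.

Call a slot \emph{active} if it contains an endpoint of~$W$, or if the chord of a vertex of~$U'$ joins it to a slot that does. A piece has at most two slots, so each vertex of~$U'$ has both or neither of its endpoints in active slots. Let $M\supseteq W$ be the set of those with both.

The endpoints of~$U'$ in an active slot form a run of $\cA^S|U'=\cA|U'$ of length at most~$2p$. Suppose that one of them belongs to a vertex at distance $d\le2p$ from~$W$. Since $4p\le n_0$, the $2p$ endpoints on either side of it in~$\cA$ belong to~$U$. Hence the run is also a run of~$\cA$, and its vertices are at distance at most $d+2p$ from~$W$. We apply this first to the slots containing endpoints of~$W$, and then to the other active slots. Thus every active slot gives a run of~$\cA$, and $M\subseteq U$.

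Obtain $\cC$ from~$\cA$ by replacing each of these runs with the sequence of endpoints of~$U'$ in the same slot of~$\cB$. Then $\cC|M=\cB|M$, and $\cC$ agrees with~$\cA$ outside~$M$. To see that $\cC$ is a normalized model of~$G$, it remains to check the pairs $u\in M$ and $v\in\Vo(G)\setminus M$. Their position is the same as in~$\cA$ unless $u$ is reversed in~$\cB$.

Suppose that $u$ is reversed. This exchanges the two sides of~$u$, so $u$ crosses every vertex of every ordinary piece. The other vertices of~$U'$ that do not cross~$u$ therefore lie in the special piece, and there are fewer than~$p$ of them. By the choice of~$U'$, they are all the vertices of $\Vo(G)\setminus\{u\}$ that do not cross~$u$. They belong to~$M$, because both slots of the special piece are active. Hence $v$ crosses~$u$ in~$\cA$, and it still does in~$\cC$.
\end{proof}

\subsection{Disjoint deletion sets}

A \emph{sunflower} is a family of sets, possibly with repetitions, in which all pairwise intersections are the same set, the \emph{core}. A family of sets of bounded size contains a sunflower of any prescribed size once it exceeds a computable bound~\cite{er}.

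\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Write $H_i=H-S_i$. We may assume that no $S_i$ is empty. If $m(q)$ is large enough, then each $H_i$ has at least $n_0$ non-universal vertices, and we fix a normalized model of~$H_i$ with a layout. A statement holds for \emph{most}~$i$ if the number of exceptions is bounded in terms of~$q$. We shall combine only a bounded number of such statements at a time, so for large $m(q)$ some index satisfies them all.

\medskip\noindent\emph{Common traces.}
Let $W\subseteq\Vo(H)$ be nonempty and of bounded size. We claim that there is a set~$\cT(W)$ such that
\begin{equation}\label{eq:common}
\text{for most~$i$, the set $S_i$ spares~$W$ and $\tr(H_i,W)=\cT(W)$.}
\end{equation}
Most $S_i$ spare~$W$ by Proposition~\ref{prop:witness}. Among them, choose one that minimizes $|\tr(H_i,W)|$. For most~$j$, the set $S_j$ spares~$W$ in~$H$ and avoids $Z(H_i,W)$. Then $W$ has the same types in $H$, $H_i$, $H_j$, and $H_i-S_j=H_j-S_i$. Lemmas~\ref{lem:persist} and~\ref{lem:stable} give
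\[
\tr(H_j,W)\subseteq\tr(H_i-S_j,W)=\tr(H_i,W).
\]
Equality holds by the choice of~$i$, and this proves~\eqref{eq:common}. Every member of~$\cT(W)$ realizes the types that $W$ has in~$H$.

\medskip\noindent\emph{A common frame.}
Pass to a large set of indices for which the special pieces form a sunflower. In one of the remaining graphs, take a set~$Y_0$ as in Lemma~\ref{lem:layout}(iii). It avoids the core and is connected in the crossing graph of~$H$. For most~$i$, it is spared by~$S_i$ and avoids the special piece of~$H_i$. Keep only these indices. Since $Y_0$ does not fit in one piece, it contains two crossing vertices from distinct ordinary pieces of~$H_i$.

Let $E_i$ be the union of the special piece of~$H_i$ and the pieces that meet~$Y_0$. Pass to a large set of indices for which the sets~$E_i$ form a sunflower, and let $Y\supseteq Y_0$ be its core. Every piece of~$H_i$ that meets~$Y$ lies in~$E_i$, and a vertex outside~$Y$ lies in at most one~$E_i$.

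Fix $\tau\in\cT(Y)$. For $W\subseteq\Vo(H)\setminus Y$ of bounded size, let $\cT_\tau(W)$ be the set of members of $\cT(Y\cup W)$ that extend~$\tau$. If $W\subseteq W'$, then by~\eqref{eq:common} the members of $\cT_\tau(W)$ are exactly the restrictions of the members of~$\cT_\tau(W')$. In particular, these sets are nonempty. By~\eqref{eq:common} and Proposition~\ref{prop:states}(ii), $|\cT_\tau(\{a\})|=1$ for every vertex~$a\in\Vo(H)\setminus Y$.

\medskip\noindent\emph{Gluing.}
Define a graph~$D$ on $\Vo(H)\setminus Y$ by joining $a$ and~$b$ if $|\cT_\tau(\{a,b\})|>1$. Again by~\eqref{eq:common} and Proposition~\ref{prop:states}(ii), the ends of an edge of~$D$ lie in one piece of~$H_i$ for most~$i$. A tree of~$D$ on $p+1$ vertices would thus lie in one piece of some~$H_i$. Hence every component~$K$ of~$D$ has at most $p$ vertices, and we choose $\tau_K\in\cT_\tau(K)$.

Call a member of $\cT_\tau(W)$ \emph{compliant} if it agrees with~$\tau_K$ on $Y\cup(W\cap K)$ for every~$K$. A compliant member exists when $|W|\le3$. Indeed, if no component contains two vertices of~$W$, every member is compliant. Otherwise exactly one component~$K$ does, and we extend $\tau_K$ to a member of $\cT_\tau(K\cup W)$ and restrict it. When $|W|\le2$, the compliant member is unique by the definition of~$D$.

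Cut the circle at a fixed endpoint of~$Y$, so that all these traces become linear orders. For any two endpoints of~$\Vo(H)$, let $W$ be the set of their vertices outside~$Y$, and order them as in the compliant member of~$\cT_\tau(W)$. Restrictions of compliant members are compliant, so each compliant member with $|W|\le3$ agrees with this relation. The relation is therefore transitive, and it realizes the type of every pair. It is a normalized model of~$H$.
\end{proof}

\subsection{Minimal solutions}

Theorem~\ref{thm:glue} limits the number of disjoint deletion sets but does not find any. For that, we begin with the case in which one arc is missing.

\begin{lemma}\label{lem:insert}
Let $x$ be a vertex of a graph~$H$ such that $G=H-x$ is a $(q,t)$-unbreakable circular-arc graph. All minimal deletion sets of~$H$ of size at most~$t$ can be listed efficiently.
\end{lemma}
\begin{proof}
Minimality is easy to test, so it suffices to produce a list that includes every minimal deletion set~$S$ with $|S|\le t$ and $x\notin S$. We use brute force if $G$ has fewer than $n_0+2q+t$ vertices. Otherwise Lemma~\ref{lem:layout} applies to~$G$ after the deletion of any $t$ or fewer vertices.

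A \emph{marking} places three points $l,r,z$ in a normalized model of an induced subgraph~$G'$ of~$G$. For each point it names the endpoint that immediately precedes it, and it orders the points for which the same endpoint is named. There are $O(n^3)$ markings. A marking can be applied to every normalized model in which the named endpoints exist.

Given a marked model of~$G'$, we \emph{clip} it as follows. The vertex~$x$ receives the arc $[l,r]$, and the neighbors of~$x$ keep their arcs. From the arc of each non-neighbor of~$x$ we remove $[l,r]$. If two components remain, we keep the one containing~$z$, or nothing if neither contains it. A \emph{conflict} is a pair of equal or adjacent vertices whose resulting sets are disjoint. Nonadjacent vertices always receive disjoint sets. Hence, if there is no conflict, $H[V(G')\cup\{x\}]$ is a circular-arc graph. Let $Y$ be the set of vertices whose endpoints are named. Whether a pair is a conflict is determined by the trace on $Y$ together with the members of the pair that lie in~$\Vo(G')$.

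We claim that some normalized model~$\cB$ of $G-S$ has a marking without conflict. Take a model of $H-S$ by proper arcs with distinct endpoints, and let $[l,r]$ be the arc of~$x$. Extend the other arcs to a normalized model~$\cB$ of $G-S$. After a slight perturbation, $l$ and~$r$ are not endpoints of~$\cB$. Consider the non-neighbors of~$x$ whose new arcs are cut in two by $[l,r]$. They are pairwise adjacent, and their original arcs avoid $[l,r]$. By the Helly property of intervals, their original arcs have a common subarc, in which we choose~$z$. (If there are no such vertices, $z$ is arbitrary.) Every clipped set now contains the original arc, which proves the claim.

We try all markings, and for each we grow a set~$S_0$ by branching, starting from the empty set. Suppose that the marking is the one just found and that $S_0\subsetneq S$. Put $G_0=G-S_0$. Since $H-S_0$ is not a circular-arc graph, every normalized model of~$G_0$ has a conflict. We show how to compute a set of bounded size that meets $S\setminus S_0$.

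Compute a layout for~$G_0$. Call a piece \emph{main} if it is special or meets~$Y$. A \emph{setting} consists of valid states of the main pieces and a decision whether to take the mirror image. The number of settings is bounded. A setting determines whether a pair is a conflict, unless the pair lies inside a piece that is not main. In that case the answer depends only on the state of this piece. By Proposition~\ref{prop:states}(i), each setting therefore has a pair that is always a conflict, or a piece that contains a conflict in each of its valid states. Choose such a pair or piece for every setting. Let $W'$ be the union of $Y$ and the chosen sets, and let $W=W'\cap\Vo(G_0)$. Every normalized model of~$G_0$ has a conflict inside~$W'$.

If $S\setminus S_0$ avoided $W'\cup Z(G_0,W)$, then by Lemma~\ref{lem:stable} some normalized model of~$G_0$ would have the trace~$\cB|W$. Universal vertices of~$G_0$ that are not deleted stay universal, so the conflict of this model inside~$W'$ would be a conflict of~$\cB$. This is impossible. We therefore branch on the vertex of $W'\cup Z(G_0,W)$ to be added to~$S_0$. The search has bounded degree, and we stop it at depth~$t$.
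\end{proof}

The list may so far have a polynomial number of members, because there are many markings. Theorem~\ref{thm:glue} removes this dependence on~$n$, which allows us to iterate.

\begin{lemma}\label{lem:deletion}
Let $G$ be a $(q,4t)$-unbreakable graph, given with a deletion set~$X$ of size at most~$t$. Then $G$ has a bounded number of minimal deletion sets of size at most~$t$, and they can be listed efficiently.
\end{lemma}
\begin{proof}
Let $S$ be such a set, and suppose that we know a proper subset~$S_0$ of it. Delete the vertices of $X\setminus S_0$ from $G-S_0$ one at a time. Let $H$ be the last graph in this sequence that is not a circular-arc graph, and let $x$ be the next vertex deleted. Then $H$ is $(q,2t)$-unbreakable, and Lemma~\ref{lem:insert} lists its minimal deletion sets of size at most~$t$. Choose a maximal family of pairwise disjoint ones. By Theorem~\ref{thm:glue}, it has fewer than $m(q)$ members. Its union meets every deletion set of~$H$ of size at most~$t$, and in particular $S\cap V(H)$. So we can enlarge $S_0$ by branching in at most $t\,m(q)$ ways, and the depth is at most~$t$.
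\end{proof}

Edge operations reduce to vertex deletions.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $X$ be the given deletion set. By Lemma~\ref{lem:findcut} with $\ell=18h$, we find the required cut or learn that $G$ is $(Q,18h)$-unbreakable. Assume the latter.

Let $\mu$ be a minimal solution with at most $h$ operations, and let $U$ be the set of at most $2h$ vertices that it touches. Suppose that we know a proper subset~$Y$ of~$U$, and the operations of~$\mu$ that touch only vertices of~$Y$. Let $G_Y$ be the result of these operations. It is not a circular-arc graph, since $\mu$ is minimal. On the other hand, $U\setminus Y$ is a deletion set of~$G_Y$, and thus contains a nonempty minimal one.

The graph~$G_Y$ agrees with~$G$ outside~$Y$. Hence it is $(Q+2h,16h)$-unbreakable, and its vertices in $X\cup Y$ form a deletion set of size at most~$4h$. Lemma~\ref{lem:deletion} with $t=4h$ gives a bounded number of vertices, one of which lies in $U\setminus Y$. We branch on this vertex and on the operations inside the enlarged set~$Y$. Starting from $Y=\emptyset$, we obtain a search tree of bounded degree and depth at most~$2h$ in which $\mu$ appears. We output the minimal solutions with at most $h$ operations found at its nodes.
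\end{proof}

\section{Graphs that are breakable}\label{sec:breakable}

When Theorem~\ref{thm:dichotomy} returns a cut, we want to replace one side by a smaller graph that behaves in the same way. We first show that this behavior can be determined by a bounded number of small tests.

\subsection{Models across a cut}

Given a cut and a model with distinct endpoints, an \emph{alternation} is a place where two consecutive endpoints belong to different sides.

\begin{lemma}\label{lem:alternations}
Let $(A,B)$ be a cut of a circular-arc graph such that the vertices of~$B$ have at most $t$ different neighborhoods in~$A$. The graph has a model by proper arcs with distinct endpoints in which the number of alternations is bounded in terms of~$t$.
\end{lemma}
\begin{proof}
The universal vertices can be added at the end, as arcs that miss only tiny intervals, at the cost of four alternations. So it suffices to find a suitable normalized model. Order the vertices with $A$ before~$B$.

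We first color the vertices with a bounded number~$c$ of colors, so that the type of $u\in A$ and $v\in B$ depends only on their colors. Group the vertices of each side by their neighborhoods on the other side; there are at most $t+2^t$ groups. Apart from the adjacency of $u$ and~$v$, their type is decided by the existence of one or two vertices with prescribed adjacencies to $u$, $v$, and each other. Once the groups of all these vertices are fixed, so are the adjacencies across the cut. What remains is a condition on~$u$ inside~$A$ and a condition on~$v$ inside~$B$. The color of a vertex records its group and the truth values of all these conditions.

Take a normalized model with the fewest alternations, and suppose that there are very many. Then we can choose points $z_1,\dots,z_m$ in clockwise order, with $m$ large in terms of~$c$, as follows. The point~$z_i$ lies immediately after an endpoint of some $u_i\in A$ and immediately before an endpoint of some $v_i\in B$. All $u_i$ have the same color, and their endpoints at the~$z_i$ are all left or all right. The same holds for the~$v_i$. Thus all pairs $u_i,v_j$ have the same type.

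Case 1: they do not cross. All $v_j$, and hence all $z_j$, lie on one side of~$u_i$. So both endpoints of~$u_i$ lie between $z_{i-1}$ and~$z_i$, with indices modulo~$m$. A chord from~$B$ cannot cross three of the~$u_i$, and hence crosses none. It therefore has all~$u_i$, and all~$z_i$, on one side. The same holds for a chord from~$A$ by symmetry. Thus no chord separates $z_1$ from~$z_2$. Replacing the run between them by its mirror image preserves all types and removes two alternations, a contradiction.

Case 2: they cross. The chords $u_1$ and~$v_1$ cut the circle into four arcs. Choose one, $J$, containing at least a quarter of the other points~$z_i$. Keep only these points, renumber them along~$J$, and let $m$ now be their number. Each remaining $u_i$ and~$v_i$ crosses one of the two original chords, so it has a \emph{first} endpoint in~$J$ and a \emph{second} endpoint outside. Since all $u_i$ cross all~$v_j$, the second endpoints appear in the order $u_1,v_1,u_2,\dots,v_m$, as do the first ones.

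Let $w\in A$ have an endpoint between the first endpoints of $v_j$ and~$v_{j+1}$, or between their second endpoints. This point lies in exactly one of the arcs of $v_j$ and~$v_{j+1}$. As $w$ has the same type with both, it crosses both, and so it joins these two stretches of the circle. Let $A_j$ be the set of such chords~$w$. Define $B_j\subseteq B$ likewise from $u_j$ and~$u_{j+1}$. Then $A_j\cup B_j$ is the set of chords with an endpoint between $z_j$ and~$z_{j+1}$.

By their positions, all of~$A_j$ crosses all of~$B_i$ unless $i\in\{j,j+1\}$. So if a vertex of some~$A_j$ fails to cross a vertex of~$B_i$, then among the sets $A_1,\dots,A_{m-1}$ its color occurs only in $A_{i-1}$ and~$A_i$. Hence, for all but $2c$ indices~$j$, all of~$A_j$ crosses all of $\bigcup_iB_i$. Choose $j$ with $2\le j\le m-3$ such that $j-1$, $j$, and $j+1$ have this property, and let $M=A_j\cup A_{j+1}\cup B_j\cup B_{j+1}$.

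The first endpoints of~$M$ form the run between $z_j$ and~$z_{j+2}$. Its second endpoints lie between those of $u_j$ and~$v_{j+2}$. Any other endpoint there belongs to $A_{j-1}\cup B_{j+2}$. These chords cross all of~$M$, so their second endpoints come before or after all those of~$M$. Thus the second endpoints of~$M$ form a run as well.

In both runs, move the endpoints from~$A$ to the front, keeping the order within each side. The chords of $M\cap A$ cross those of $M\cap B$ before and after this change, and all other types are plainly preserved. Counting its two borders, the first run had at least five alternations and now has one. The second had at least three, since it contains endpoints of $v_j,u_{j+1},v_{j+1},u_{j+2}$ in this order, and now has at most three. This is again a contradiction.
\end{proof}

A \emph{$t$-labeled graph}~$B$ has a label from $\{1,\dots,t\}$ on every vertex. A \emph{$t$-host}~$C$ is a graph with a set of such labels on every vertex. We form $C*B$ from their disjoint union by joining $c\in V(C)$ to $b\in V(B)$ when the label of~$b$ belongs to the set of~$c$. The next proof uses Ramsey's theorem to make a model canonical, in the manner of~\cite{bpt}.

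\begin{lemma}\label{lem:test}
Suppose that $C*B$ is a circular-arc graph. There is a $t$-labeled graph~$D$, of order bounded in terms of~$t$, such that
\begin{enumerate}[i)]
\item $C*D$ is a circular-arc graph; and
\item for every $t$-host~$C'$, if $C'*D$ is a circular-arc graph, then so is $C'*B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:alternations}, $C*B$ has a model in which the endpoints of~$B$ form a bounded number of runs. The \emph{kind} of a vertex of~$B$ consists of its label, the runs of its left and right endpoints, and their order if the run is the same. For a positive integer~$N$, put $N$ points, numbered clockwise, in place of each run. For each kind~$\kappa$ that occurs and all $i,j\le N$ consistent with its order, create a vertex $(\kappa,i,j)$. It has the label of~$\kappa$, and its arc goes from point~$i$ of the left run of~$\kappa$ to point~$j$ of the right run. Let $D_N$ be the labeled intersection graph of these arcs.

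By construction, $C*D_N$ is a circular-arc graph, and $B$ is an induced labeled subgraph of~$D_N$ for $N\ge2|V(B)|$. Adjacency in~$D_N$ depends only on the kinds and the relative order of the indices. So the vertices with indices in a set~$I$ induce a copy of~$D_{|I|}$.

Let $D=D_L$, where $L$ is a sufficiently large bounded number, and suppose that $C'*D$ is a circular-arc graph. By Lemma~\ref{lem:alternations}, it has a model in which the endpoints of~$D$ form a number of runs that is bounded independently of~$L$. Color each set~$I$ of at most four indices by the way in which the endpoints of its copy of~$D_{|I|}$ are distributed and ordered in these runs. By Ramsey's theorem, if $L$ is large enough, there are six indices among which the color of a set depends only on its size. In this copy of~$D_6$, the run of an endpoint and the order of two endpoints in a run follow fixed rules. The rules refer only to kinds, to left and right, and to the relative order of indices.

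Apply the same rules to the endpoints of~$D_N$, for any~$N$. Three endpoints involve at most six indices, so the rules give a linear order on each run. Put these runs in place of the old ones. Every pair of vertices of $C'*D_N$ then has the same adjacency and the same position as some pair in $C'*D_6$. Hence $C'*D_N$ is a circular-arc graph, and so is $C'*B$.
\end{proof}

\subsection{Shrinking one side}

For the rest of the paper, let $k=k_1+k_2+k_3$ and
\[
h=k+1,\qquad r=18(h+1)+6,\qquad R=4r.
\]
A \emph{fragment} is a graph~$F$ with a \emph{boundary} $T\subseteq V(F)$ and an \emph{interior} $A=V(F)\setminus T$, such that $|T|\le2^R$ and $\rho(A,T)\le R$. A \emph{context} for~$F$ is a graph~$B$, disjoint from~$A$, that contains $F[T]$ as an induced subgraph, together with a map $\lambda\colon V(B)\to T$ that fixes~$T$. We obtain $F\oplus B$ from $F\cup B$ by giving each $b\in V(B)$ the same neighbors in~$A$ as~$\lambda(b)$.

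If $A\subseteq V(G)$ and $\rho(A,V(G)\setminus A)\le R$, then the vertices outside~$A$ have at most $2^R$ neighborhoods in~$A$. Taking one vertex for each as the boundary, we obtain the fragment~$F$ \emph{cut out} by~$A$. Then $G-A$ is a context, and $G=F\oplus(G-A)$.

Let $F$ and~$F'$ be fragments with the same boundary~$T$ and with $F[T]=F'[T]$. Write $F\to F'$ if, for every context~$B$ and every solution~$\mu$ of $F\oplus B$ with at most $h$ operations, there is a solution~$\mu'$ of $F'\oplus B$ such that
\begin{itemize}
\item $\mu'$ has no more vertex deletions, edge deletions, or edge additions than~$\mu$; and
\item every vertex of~$B$ touched by~$\mu'$ is touched by~$\mu$.
\end{itemize}
The fragments are \emph{equivalent} if $F\to F'$, $F'\to F$, and the same subsets of~$T$ occur as neighborhoods in~$T$ of their interior vertices.

\begin{lemma}\label{lem:context}
There is a number~$\beta$, computable from~$h$, with the following property. Let $\mu$ be a solution of $F\oplus B$ with at most $h$ operations, and let $B_0$ consist of $T$ and the vertices of~$B$ touched by~$\mu$. There is a context~$B'$ on at most $\beta$ vertices, agreeing with~$B$ on~$B_0$, such that
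\begin{enumerate}[i)]
\item $\mu$ is a solution of $F\oplus B'$; and
\item for every fragment~$F'$ with the same boundary graph, every solution of $F'\oplus B'$ that touches $B'$ only in~$B_0$ is a solution of $F'\oplus B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Label each vertex~$b$ of $B-B_0$ by $\lambda(b)$ and its neighborhood in~$B_0$. The number of labels is bounded. Let $C$ be the result of applying~$\mu$ to $F\oplus B[B_0]$. Since $\mu$ does not touch $B-B_0$, we can regard $C$ as a host such that $C*(B-B_0)$ is the result of applying~$\mu$ to $F\oplus B$. Take $D$ from Lemma~\ref{lem:test}. Form $B'$ from $B[B_0]$ and~$D$, reading~$\lambda$ and the edges between them from the labels. The two assertions are those of Lemma~\ref{lem:test}.
\end{proof}

Call a context \emph{small} if it has at most $\beta$ vertices. By Lemma~\ref{lem:context}, it suffices to check the definition of $F\to F'$ on small contexts. Hence equivalence is decidable. Moreover, the class of a fragment is determined by its boundary graph, the neighborhoods in~$T$, and a table of bounded size. For each small context, each subset of it, and each three budgets with sum at most~$h$, the table says whether some solution within these budgets touches the context only in this subset. Up to renaming the boundary, the number of classes is thus at most some~$\nu$ computable from~$h$.

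The next lemma is the recursive step. Its proof uses the fact that every context contains the boundary.

\begin{lemma}\label{lem:descent}
There is an increasing function~$g$, computable from $q$ and~$h$, with $g(q)>q$ and the following property. Given a fragment~$F$ whose interior~$A$ has at least $g(q)$ vertices, and a deletion set of~$F$ of size at most~$h$, one can efficiently find either
\begin{enumerate}[i)]
\item a set $A'\subsetneq A$ with $|A'|\ge q$ and $\rho(A',V(F)\setminus A')\le R$; or
\item a vertex $v\in A$ such that $F-v$ is equivalent to~$F$ and, for every context~$B$, every solution of $(F-v)\oplus B$ with at most $h$ operations contains a solution of $F\oplus B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each small context~$B$, in order of size, apply Theorem~\ref{thm:dichotomy} to $F\oplus B$ with the parameters $h+1$ and $q+\beta$. This needs a deletion set of size at most $h+2$. When $V(B)=T$, we are given one. Otherwise pick $b\in V(B)\setminus T$. A solution listed for $B-b$ yields a deletion set, to which we add~$b$. If the list for $B-b$ is empty, so is the list for~$B$.

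Suppose that some call returns a cut $(V_1,V_2)$ of rank at most~$r$. Put $A_i=A\cap V_i$ and $B_i=V(B)\cap V_i$, so that $|A_1|,|A_2|\ge q$. The $A\times V(B)$ matrix has rank at most~$R$. Its blocks $A_1\times B_2$ and $A_2\times B_1$ have rank at most~$r$. Replacing these two blocks by zeros shows that
\[
\rho(A_1,B_1)+\rho(A_2,B_2)\le R+2r=6r.
\]
Choose $i$ with $\rho(A_i,B_i)\le3r$. The vertices outside~$A_i$ are those of $B_i\cup V_{3-i}$, so $A_i$ defines a cut of rank at most $3r+r=R$ in $F\oplus B$. Since $F$ is an induced subgraph of $F\oplus B$, the set $A'=A_i$ satisfies~(i).

Otherwise, we have listed the minimal solutions with at most $h+1$ operations for all small contexts. Together they touch a bounded number of vertices. If $g(q)$ is large enough, some $v\in A$ is touched by none of them and has the same neighborhood in~$T$ as another vertex of~$A$.

Let $B$ be any context, and let $\mu$ be a solution of $(F-v)\oplus B$ with at most $h$ operations. Take the small context~$B'$ from Lemma~\ref{lem:context}. Then $\mu$ together with the deletion of~$v$ is a solution of $F\oplus B'$. It contains a minimal solution~$\mu'$, which has been listed and hence does not touch~$v$. Thus $\mu'\subseteq\mu$, and $\mu'$ is a solution of $F\oplus B$ by Lemma~\ref{lem:context}(ii). In particular, $F-v\to F$. We also have $F\to F-v$, by dropping the operations that touch~$v$. So $v$ satisfies~(ii).
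\end{proof}

A bound on the number of classes does not by itself give a computable bound on their smallest members. Lemma~\ref{lem:descent} supplies one. Let $s$ be the result of applying~$g$ to the number~$2$ a total of $\nu$ times.

\begin{lemma}\label{lem:representative}
Every fragment with a deletion set of size at most~$h$ and at least $s$ interior vertices is equivalent to a fragment with fewer interior vertices.
\end{lemma}
\begin{proof}
Call a fragment \emph{irreducible} if it has a deletion set of size at most~$h$ and no equivalent fragment has a smaller interior. Let $F$ be irreducible, with at least $g(q)$ interior vertices. Outcome~(ii) of Lemma~\ref{lem:descent} is impossible, so we obtain a set~$A'$ as in~(i). Let $F_1$ be the fragment that $A'$ cuts out of the graph~$F$.

We claim that $F_1$ is irreducible. It inherits a small deletion set as an induced subgraph of~$F$. Suppose that it has a smaller equivalent~$F_1'$, and put $F'=F_1'\oplus(F-A')$, with the boundary~$T$ of~$F$. The interior vertices of $F$ and~$F'$ have the same set of neighborhoods in~$T$, so $F'$ is a fragment. For every context~$B$ of~$F$, the graph $(F\oplus B)-A'$ is a context of~$F_1$, and attaching $F_1'$ to it gives $F'\oplus B$. Hence $F'$ is equivalent to~$F$, a contradiction.

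Starting from an irreducible fragment with at least $s$ interior vertices, we could take this step $\nu$ times. We would obtain $\nu+1$ irreducible fragments with interiors of different sizes. No two of them are equivalent, which contradicts the choice of~$\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We add the vertices of the input graph one at a time and solve the problem for each of the resulting graphs. If one of them has no solution within the budgets, neither has the input. Otherwise, its solution and the next vertex give a deletion set of size at most $k+1=h$ for the next graph. It is therefore enough to solve the problem for a graph~$G$ given with a deletion set~$X$ of size at most~$h$.

If $G$ has fewer than $s$ vertices, we use brute force. Otherwise, start with $A=V(G)$. While $|A|\ge g(s)$, apply Lemma~\ref{lem:descent} with $q=s$ to the fragment~$F$ cut out by~$A$, using the deletion set $X\cap V(F)$. In outcome~(i), replace $A$ by~$A'$. Each vertex of~$G$ outside~$F$ has the same neighbors in~$A'$ as a boundary vertex, so $A'$ defines a cut of rank at most~$R$ in~$G$ too. In outcome~(ii), solve the problem for $G-v$ recursively. If it has no solution, neither has~$G$. If it has one, then one of its subsets is a solution of~$G$, and we try them all.

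If outcome~(ii) never occurs, we reach a set~$A$ with $s\le|A|<g(s)$. By Lemma~\ref{lem:representative}, the fragment that it cuts out has a smaller equivalent~$F'$, which we find by exhaustive search. The graph $G'=F'\oplus(G-A)$ has a solution within the budgets if and only if $G$ has one. Equivalence, applied to the solution that deletes~$X$, shows that $G'$ has a deletion set of size at most~$h$ inside the union of $X\setminus A$ and the interior of~$F'$. We find one by brute force and solve the problem for~$G'$ recursively. Given a solution~$\mu'$ of~$G'$, some solution of~$G$ within the budgets touches only $A$ and vertices touched by~$\mu'$. We find it by brute force as well.

Each round calls Lemma~\ref{lem:descent} at most $n$ times and makes one recursive call on a graph with fewer vertices. All numbers involved are computable from~$k$. The total running time is thus $f(k)\cdot n^{O(1)}$ for a computable function~$f$.
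\end{proof}

\appendix
\section{Outline of the algorithm}

Figure~\ref{fig:algorithm} summarizes the procedure from the proof of Theorem~\ref{thm:main}. It is run once for each vertex added to the input graph.

\begin{figure}[ht]
\centering
\begin{minipage}{.9\textwidth}
\hrule\smallskip
\begin{tabbing}
AAA\=Aaa\=\kill
\textsc{Input}: a graph $G$, the three budgets, and a deletion set of size at most $k+1$.\\
1. \> \textbf{if} $|V(G)|<s$ \textbf{then return} the answer found by brute force;\\
2. \> $A\leftarrow V(G)$;\\
3. \> \textbf{while} $|A|\ge g(s)$ \textbf{do}\\
3.1. \>\> apply Lemma~\ref{lem:descent} to the fragment cut out by $A$;\\
3.2. \>\> \textbf{if} it gives a set $A'$ \textbf{then} $A\leftarrow A'$;\\
3.3. \>\> \textbf{if} it gives a vertex $v$ \textbf{then} solve $G-v$ and \textbf{return} the translated answer;\\
4. \> replace the fragment cut out by $A$ with a smaller equivalent;\\
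5. \> update the deletion set, solve the new graph, and \textbf{return} the translated answer.
\end{tabbing}
\hrule
\end{minipage}
\caption{The compression step.}
\label{fig:algorithm}
\end{figure}

\begin{thebibliography}{99}\small
\bibitem{ajs} A.~Agrawal, S.~Jana, and A.~Sahu. A polynomial kernel for proper Helly circular-arc vertex deletion. arXiv:2401.03415, 2024.
\bibitem{bpt} M.~Bodirsky, M.~Pinsker, and T.~Tsankov. Decidability of definability. \emph{J. Symb. Log.}, 78, 2013.
\bibitem{lowrank} M.~Boja\'nczyk, Mi.~Pilipczuk, W.~Przybyszewski, M.~Soko{\l}owski, and G.~Stamoulis. Low rank MSO. arXiv:2502.08476, 2025.
\bibitem{bou} A.~Bouchet. Reducing prime graphs and recognizing circle graphs. \emph{Combinatorica}, 7, 1987.
\bibitem{bbd} P.~Burzyn, F.~Bonomo, and G.~Dur\'an. NP-completeness results for edge modification problems. \emph{Discrete Appl. Math.}, 154, 2006.
\bibitem{cai} L.~Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. \emph{Inf. Process. Lett.}, 58, 1996.
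\bibitem{cao} Y.~Cao. Linear recognition of almost interval graphs. In \emph{SODA}, 2016.
\bibitem{cdk} Y.~Cao, J.~Derbisz, and T.~Krawczyk. Characterization of circular-arc graphs: I. Split graphs. arXiv:2403.01947, 2024.
\bibitem{ck2} Y.~Cao and T.~Krawczyk. Characterization of circular-arc graphs: II. McConnell flipping. arXiv:2408.10892, 2024.
\bibitem{ck3} Y.~Cao and T.~Krawczyk. Characterization of circular-arc graphs: III. Chordal graphs. arXiv:2409.02733, 2024.
\bibitem{cm} Y.~Cao and D.~Marx. Interval deletion is fixed-parameter tractable. \emph{ACM Trans. Algorithms}, 11, 2015.
\bibitem{cwy} Y.~Cao, J.~Wang, and H.~Yuan. Modification problems toward proper (Helly) circular-arc graphs. In \emph{MFCS}, 2023. arXiv:2202.00854.
\bibitem{cchpp} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, Ma.~Pilipczuk, and Mi.~Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.}, 45, 2016.
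\bibitem{cou} B.~Courcelle. Circle graphs and monadic second-order logic. \emph{J. Appl. Log.}, 6, 2008.
\bibitem{cun} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods}, 3, 1982.
\bibitem{er} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.
\bibitem{fhs} M.~Francis, P.~Hell, and J.~Stacho. Forbidden structure characterization of circular-arc graphs and a certifying recognition algorithm. In \emph{SODA}, 2015.
\bibitem{gsh} C.~P. Gabor, K.~J. Supowit, and W.-L. Hsu. Recognizing circle graphs in polynomial time. \emph{J. ACM}, 36, 1989.
\bibitem{gptc} E.~Gioan, C.~Paul, M.~Tedder, and D.~Corneil. Practical and efficient circle graph recognition. \emph{Algorithmica}, 69, 2014.
\bibitem{hdk} H.~Hadwiger, H.~Debrunner, and V.~Klee. \emph{Combinatorial Geometry in the Plane}. Holt, Rinehart and Winston, 1964.
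\bibitem{hsu} W.-L. Hsu. $O(mn)$ algorithms for the recognition and isomorphism problems on circular-arc graphs. \emph{SIAM J. Comput.}, 24, 1995.
\bibitem{kt} K.~Kawarabayashi and M.~Thorup. The minimum $k$-way cut of bounded size is fixed-parameter tractable. In \emph{FOCS}, 2011.
\bibitem{klee} V.~Klee. What are the intersection graphs of arcs in a circle? \emph{Amer. Math. Monthly}, 76, 1969.
\bibitem{kraw} T.~Krawczyk. On the structure of normalized models of circular-arc graphs: Hsu's approach revisited. arXiv preprint, 2024.
\bibitem{lb} C.~G. Lekkerkerker and J.~Ch. Boland. Representation of a finite graph by a set of intervals on the real line. \emph{Fund. Math.}, 51, 1962.
\bibitem{ly} J.~M. Lewis and M.~Yannakakis. The node-deletion problem for hereditary properties is NP-complete. \emph{J. Comput. Syst. Sci.}, 20, 1980.
\bibitem{wheel} D.~Lokshtanov. Wheel-free deletion is W[2]-hard. In \emph{IWPEC}, 2008.
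\bibitem{lrsz} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Reducing CMSO model checking to highly connected graphs. In \emph{ICALP}, 2018.
\bibitem{mcc} R.~M. McConnell. Linear-time recognition of circular-arc graphs. \emph{Algorithmica}, 37, 2003.
\bibitem{os} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B}, 96, 2006.
\bibitem{rsv} B.~Reed, K.~Smith, and A.~Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.}, 32, 2004.
\bibitem{spinrad} J.~Spinrad. Circular-arc graphs with clique cover number two. \emph{J. Combin. Theory Ser. B}, 44, 1988.
\bibitem{vhpt} Y.~Villanger, P.~Heggernes, C.~Paul, and J.~A. Telle. Interval completion is fixed parameter tractable. \emph{SIAM J. Comput.}, 38, 2009.
\end{thebibliography}

\end{document}
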